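\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\POS}{\mathcal{P}}
\newcommand{\SRV}{\mathcal{V}}
\newcommand{\EX}{\mathcal{E}_1}

\begin{document}

\title{A Dimension Count for Extreme Nonnegative Quadratics over Thickened Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shu's theorem that the extreme nonnegative quadratics over a thickened graph have local rank 1, and that this property passes to 1-sums and cones.
We count the quadratics that are bounded by a multiple of a given one.
On a chordal piece of the complex, a face of rank 2 forces at least three independent such quadratics, while extremality allows at most two.
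Both bounds come from the same instance of rank--nullity.
The proof needs no matrix completions and no Gram vectors, and it also recovers Shu's bound in terms of chordal deficiency.
\end{abstract}
\maketitle

\section{Introduction}

A common way to relax the requirement that a symmetric matrix be positive semidefinite (PSD) is to impose it only on the principal submatrices indexed by the faces of a simplicial complex $\Delta$.
The partial matrices that pass this test form a convex cone $\POS(\Delta)$, the cone of nonnegative quadratics on the Stanley--Reisner variety of $\Delta$.
This paper is about complexes for which, on every extreme ray of $\POS(\Delta)$, all of the tested submatrices have rank at most 1.

\subsection{Motivation and Existing Results}
The first examples are the chordal complexes.
For these, Grone, Johnson, S\'a and Wolkowicz \cite{GJSW} proved that each element of $\POS(\Delta)$ has a PSD completion, so the extreme rays are spanned by squares.
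See \cite{BSV} for the algebraic geometry behind this fact, and \cite{GvS} for an exact description of the extreme rays in the Hermitian case.

Shu \cite{Shu} found a much larger class, the thickened graphs, which are built by substituting chordal complexes for the edges of a graph.
The sequel \cite{Shu2} applies this theorem to approximate PSD completion.
The only earlier proof we know is the original one.
It applies the completion theorem to a chordal piece, writes the completion as a Gram matrix, and projects the Gram vectors onto the bisector of two of them, treating the degenerate positions separately.
The resulting decomposition is then extended to the other pieces by rescaling.
Closure under 1-sums is proved there by a further decomposition, and closure under cones by a Schur complement, as in \cite{BS}.

\subsection{Our Contributions}
We show that neither the completion nor these decompositions have to be constructed.
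Given $q\in\POS(\Delta)$ and a subcomplex $A$, let $d_2(A)$ be the dimension of the space of quadratics on $A$ whose absolute value is bounded by a multiple of $q$.
By rank--nullity,
\[
    d_2(A\cup B)+d_2(A\cap B)\ \ge\ d_2(A)+d_2(B).
\]
Suppose that $q$ is extreme, that $A$ is a chordal piece attached at two vertices, and that $q$ has rank $r$ on a face of $A$.
Using the inequality first inside $A$, and then between $A$ and the rest of $\Delta$, we get
\[
    \binom{r+1}{2}\ \le\ d_2(A)\ \le\ 2,
\]
so $r\le 1$.
The same inequality settles 1-sums.
Its version for linear forms gives the chordal deficiency bound of \cite{Shu}, which takes care of loops.
Beyond linear algebra, we use only the textbook fact that chordal graphs are the iterated clique sums of complete graphs.
The completion theorem comes out as a corollary.

Several of the ideas have earlier sources.
The number $d_2(A)$ is the dimension of the smallest face of $\POS(A)$ containing the restriction of $q$, and Lemma \ref{lem:basic} is standard in the study of faces of spectrahedra \cite{RG}.
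Comparing $\binom{r+1}{2}$ with a number of linear conditions is the method of Barvinok \cite{Bar} and Pataki \cite{Pat}.
Induction over clique sums is a usual route to the completion theorem, taken for example in \cite{BS}.
The count of linear conditions in Section \ref{sec:quotients} is Shu's, and our argument for cones is the one in \cite{BS,Shu}, phrased through the Cauchy--Schwarz inequality.
What we add is the use of the inequality above in place of both completion and decomposition.

\section{Preliminaries}

\subsection{Forms on Stanley--Reisner Varieties}
Let $\Delta$ be a simplicial complex on a finite vertex set $V(\Delta)$.
For a face $F$, let $\R^F$ be the span of the coordinate vectors $e_i$ with $i\in F$.
We also write $F$ for the \textbf{simplex} consisting of all subsets of $F$, and we allow $F=\varnothing$.
We work with the affine \textbf{Stanley--Reisner variety}
\[
    \SRV(\Delta)=\bigcup_{F\in\Delta}\R^F\subseteq\R^{V(\Delta)}.
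\]
A \textbf{form on $\Delta$} is the restriction to $\SRV(\Delta)$ of a homogeneous polynomial, and $h|_A$ denotes the restriction of a form $h$ to a subcomplex $A$.
The monomials of degree $k$ whose support is a face are a basis for the forms of degree $k$.
Hence two forms of degree $k$ on subcomplexes $A$ and $B$ that agree on $A\cap B$ are the restrictions of a unique form of degree $k$ on $A\cup B$.

\subsection{Local Rank}
Let $\POS(\Delta)$ be the cone of nonnegative quadratic forms on $\Delta$.
A nonzero $q\in\POS(\Delta)$ is \textbf{extreme} if $q=q_1+q_2$ with $q_1,q_2\in\POS(\Delta)$ forces $q_1$ and $q_2$ to be multiples of $q$.
The \textbf{local rank} of $q$ is the largest rank of $q|_F$ for $F\in\Delta$.

\begin{definition}
$\EX$ is the class of complexes $\Delta$ such that every extreme $q\in\POS(\Delta)$ has local rank 1.
\end{definition}

In \cite{Shu} the condition is imposed only on the extreme forms that are not sums of squares.
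This gives the same class, since an extreme sum of squares is a square and so has local rank 1.

\subsection{Chordal Complexes and Thickened Graphs}
A complex is \textbf{chordal} if its faces are the cliques of a graph without induced cycles of length at least 4.
The following is the one result that we quote, stated for complexes instead of graphs.

\begin{lemma}[{Dirac \cite{Dirac}; see \cite[Proposition 5.5.1]{Diestel}}]\label{lem:dirac}
A complex is chordal if and only if it is a simplex, or it is the union of two chordal complexes with fewer vertices whose intersection is a simplex.
\end{lemma}

A \textbf{chordal quotient} $\phi:\Gamma\to\Delta$ is a map of vertex sets such that $\Gamma$ is chordal and $\Delta=\{\phi(F):F\in\Gamma\}$.

\begin{definition}[Thickened Graph]
Let $D$ be a finite directed graph, with loops and parallel edges allowed.
For each edge $e$, choose a chordal complex $\Gamma_e$ with two distinct marked vertices.
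In the disjoint union of $V(D)$ and all the $\Gamma_e$, identify the marked vertices of each $\Gamma_e$ with the head and the tail of $e$, respectively.
The images of the faces form a complex, called a \textbf{thickened graph}.
The image of $\Gamma_e$ is the \textbf{piece} of $e$.
\end{definition}

The definition in \cite{Shu} also asks that the marked vertices be nonadjacent.
We do not need this restriction.

A \textbf{1-sum} is a union of two complexes that share exactly one vertex.
The \textbf{cone} $\hat\Delta$ has one new vertex $*$, and its faces are the sets $F$ and $F\cup\{*\}$ with $F\in\Delta$.

\section{Results}

Our goal is the following theorem, whose three assertions are Theorems \ref{thm:thick}, \ref{thm:cone} and \ref{thm:sum} below.

\begin{thm}[{Shu \cite[Theorem 3.6]{Shu}}]\label{thm:main}
Every thickened graph belongs to $\EX$. Cones over members of $\EX$ and 1-sums of members of $\EX$ also belong to $\EX$.
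\end{thm}

On the way we reprove the other general upper bound of \cite{Shu}.
The \textbf{chordal deficiency} $\rho(\Delta)$ is the least value of $|V(\Gamma)|-|V(\Delta)|$ over all chordal quotients $\Gamma\to\Delta$.

\begin{thm}[{Shu \cite[Theorem 3.1]{Shu}; Theorem \ref{thm:quotient} below}]
An extreme element of $\POS(\Delta)$ is a square or has local rank at most $\rho(\Delta)$.
\end{thm}

\section{Technical Results}

\subsection{Dominated Forms}
Throughout this section, fix $q\in\POS(\Delta)$, and let $A$ and $B$ be subcomplexes of $\Delta$.

\begin{definition}[Dominated Forms]
For $k\in\{1,2\}$, let $W_k(A)$ be the vector space of forms $h$ of degree $k$ on $A$ such that $|h|\le Cq^{k/2}$ on $\SRV(A)$ for some $C>0$.
Let $d_k(A)=\dim W_k(A)$.
\end{definition}

If $q|_A=0$, then both spaces are zero. Otherwise $d_2(A)\ge1$, because $q|_A\in W_2(A)$.

\begin{lemma}\label{lem:basic}\leavevmode
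\begin{enumerate}
\item $d_2(A)=1$ if and only if $q|_A$ is extreme in $\POS(A)$.
\item If $q$ is extreme and $W_1(\Delta)\ne0$, then $q$ is a square.
\item If $F$ is a face and $q|_F$ has rank $r$, then $d_1(F)=r$ and $d_2(F)=\binom{r+1}{2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $q|_A$ is a sum of two nonnegative quadratics, then both lie in $W_2(A)$.
Conversely, each $h\in W_2(A)$ gives such a sum, $q|_A=\frac12(q|_A+h/C)+\frac12(q|_A-h/C)$.

(2) If $0\ne\ell\in W_1(\Delta)$, then $0\neq\ell^2\in W_2(\Delta)$, so $q$ is a positive multiple of $\ell^2$ by (1).

(3) Choose coordinates on $\R^F$ in which $q=y_1^2+\dots+y_r^2$.
Every form of degree $k$ in $y_1,\dots,y_r$ lies in $W_k(F)$.
Conversely, once $y_1,\dots,y_r$ are fixed, an element of $W_k(F)$ is a bounded polynomial in the other coordinates, so it does not depend on them.
\end{proof}

\subsection{The Gluing Inequality}

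\begin{lemma}\label{lem:glue}
$d_k(A\cup B)+d_k(A\cap B)\ge d_k(A)+d_k(B)$.
\end{lemma}
\begin{proof}
The linear map
\[
    W_k(A)\oplus W_k(B)\to W_k(A\cap B),\qquad (g,h)\mapsto g|_{A\cap B}-h|_{A\cap B},
\]
has kernel isomorphic to $W_k(A\cup B)$, since forms that agree on $A\cap B$ glue and $\SRV(A\cup B)=\SRV(A)\cup\SRV(B)$.
Apply rank--nullity.
\end{proof}

We use this inequality twice, for a lower bound and for an upper bound.

\begin{lemma}\label{lem:lower}
If $A$ is chordal, then $d_k(A)\ge d_k(F)$ for every face $F\in A$.
\end{lemma}
\begin{proof}
We induct on the number of vertices.
If $A$ is a simplex, the claim follows from Lemma \ref{lem:basic}(3), as restriction does not increase rank.
Otherwise, write $A=A'\cup A''$ as in Lemma \ref{lem:dirac}, with $F\in A'$ and with $A'\cap A''$ a simplex $K$.
By induction, $d_k(A')\ge d_k(F)$ and $d_k(A'')\ge d_k(K)$.
So Lemma \ref{lem:glue} gives
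\[
    d_k(A)\ge d_k(A')+d_k(A'')-d_k(K)\ge d_k(F).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that $q$ is extreme, that $\Delta=A\cup B$, and that $A\cap B$ has $m\ge1$ vertices and no edges.
Then $d_2(A)\le m$.
In particular, if $m=1$, then $q|_A$ is zero or extreme in $\POS(A)$.
\end{lemma}
\begin{proof}
Since $d_2(\Delta)=1$, Lemma \ref{lem:glue} gives
\[
    d_2(A)\le 1+d_2(A\cap B)-d_2(B).
\]
If $q|_B=0$, the right side equals 1.
Otherwise $d_2(B)\ge1$, and $d_2(A\cap B)\le m$ because the $m$ monomials $x_i^2$ span the quadratics on $A\cap B$.
The last assertion follows from Lemma \ref{lem:basic}(1).
\end{proof}

\section{Small Chordal Quotients}\label{sec:quotients}

\begin{thm}\label{thm:quotient}
Let $\phi:\Gamma\to\Delta$ be a chordal quotient, and let $\rho=|V(\Gamma)|-|V(\Delta)|$.
Then every extreme $q\in\POS(\Delta)$ is a square or has local rank at most $\rho$.
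\end{thm}
\begin{proof}
The linear map $\Phi:e_i\mapsto e_{\phi(i)}$ sends each $\R^F$ onto $\R^{\phi(F)}$, and hence $\SRV(\Gamma)$ onto $\SRV(\Delta)$.
So $q\circ\Phi$ lies in $\POS(\Gamma)$ and has the same local rank as $q$.
Suppose that this rank exceeds $\rho$.
By Lemmas \ref{lem:lower} and \ref{lem:basic}(3), the space $W_1(\Gamma)$, formed with respect to $q\circ\Phi$, has dimension greater than $\rho$.
The forms $\ell\circ\Phi$, with $\ell$ a linear form on $\Delta$, make up a subspace of codimension $\rho$ in the linear forms on $\Gamma$.
Thus $\ell\circ\Phi\in W_1(\Gamma)$ for some $\ell\ne0$.
Since $\Phi$ maps $\SRV(\Gamma)$ onto $\SRV(\Delta)$, we have $\ell\in W_1(\Delta)$, and $q$ is a square by Lemma \ref{lem:basic}(2).
\end{proof}

\begin{remark}
Taking $\phi$ to be the identity shows that every extreme form on a chordal complex is a square.
A closed pointed convex cone is generated by its extreme rays, so this recovers the existence of PSD completions proved in \cite{GJSW}.
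\end{remark}

\section{Thickened Graphs}

\begin{thm}\label{thm:thick}
Every thickened graph $\Delta$ belongs to $\EX$.
\end{thm}
\begin{proof}
Let $q\in\POS(\Delta)$ be extreme, and suppose that $q|_F$ has rank $r\ge2$ for some face $F$.
Then $F$ lies in the piece $A$ of some edge $e$ of $D$.
Let $s$ and $t$ be the ends of $e$, and let $B$ be the union of $V(D)$ and the other pieces.

\textbf{Case 1:} $s\ne t$.
Then $A$ is isomorphic to $\Gamma_e$, so it is chordal.
If $\{s,t\}$ is a face of $A$, move all other pieces having this face from $B$ to $A$.
These pieces meet exactly in the simplex $\{s,t\}$, so $A$ stays chordal by Lemma \ref{lem:dirac}.
Now $A\cap B$ has the two vertices $s,t$ and no edges, and Lemmas \ref{lem:basic}(3), \ref{lem:lower} and \ref{lem:upper} give the contradiction
\[
    3\le\binom{r+1}{2}=d_2(F)\le d_2(A)\le2.
\]

\textbf{Case 2:} $s=t$.
Then $A\cap B$ is a single vertex, so $q|_A$ is extreme by Lemma \ref{lem:upper}.
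The map $\Gamma_e\to A$ is a chordal quotient with $\rho=1$.
By Theorem \ref{thm:quotient}, $q|_A$ has local rank 1, which again contradicts $r\ge2$.
\end{proof}

\section{Cones and 1-Sums}

\begin{thm}\label{thm:cone}
If $\Delta\in\EX$, then $\hat\Delta\in\EX$.
\end{thm}
\begin{proof}
Let $q\in\POS(\hat\Delta)$ be extreme, and let $\ell=\frac12\,\partial q/\partial x_*$.
On each maximal face of $\hat\Delta$, which necessarily contains $*$, the Cauchy--Schwarz inequality for the PSD form $q$ reads $\ell(x)^2\le q(e_*)\,q(x)$.
Hence $\ell\in W_1(\hat\Delta)$.
If $\ell\ne0$, then $q$ is a square by Lemma \ref{lem:basic}(2).
If $\ell=0$, then $q$ does not involve $x_*$.
The elements of $\POS(\hat\Delta)$ that do not involve $x_*$ form a copy of $\POS(\Delta)$, with the same local ranks.
Since $q$ is extreme in this subcone as well, it has local rank 1.
\end{proof}

\begin{thm}\label{thm:sum}
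If $\Delta=A\cup B$ is a 1-sum with $A,B\in\EX$, then $\Delta\in\EX$.
\end{thm}
\begin{proof}
Let $q\in\POS(\Delta)$ be extreme.
By Lemma \ref{lem:upper}, each of $q|_A$ and $q|_B$ is zero or extreme, and so has local rank at most 1.
Every face of $\Delta$ lies in $A$ or in $B$, so $q$ has local rank 1.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
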